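\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\smallqed}{\hfill {\tiny ($\Box$)}}
\newcommand{\2}{\vspace{2mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof that $(k+1)$-arc-strong semicomplete digraphs remain supereulerian after deleting $k$ arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a digraph {\bf semicomplete} if any two of its vertices are joined by at least one arc, and {\bf supereulerian} if some closed trail visits all its vertices. Bang-Jensen, D\'epr\'es and Yeo \cite{BDY} proved that deleting any $k$ arcs from a $\lceil\frac{6k+1}{5}\rceil$-arc-strong semicomplete digraph leaves a supereulerian digraph. We give a short, self-contained proof of their theorem. The proof needs only arc-connectivity $k+1$. This is best possible and confirms a conjecture of Bang-Jensen, Havet and Yeo \cite{BHY}.\\

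\noindent{\bf Keywords:} Semicomplete digraph, Supereulerian digraph, Arc-connectivity, In-branching, Avoiding arcs
\end{abstract}

\section{Introduction}

For undefined terms we refer to \cite{BG}. Digraphs are finite and have no loops. We write $d^+_D(X)$ and $d^-_D(X)$ for the numbers of arcs of $D$ leaving and entering a vertex set $X$. The questions considered here go back to the following result.

\begin{theorem}[Camion \cite{Camion}]\label{thm:camion}
A semicomplete digraph on at least two vertices is hamiltonian whenever it is strong.
\end{theorem}

Fraisse and Thomassen determined how much vertex-connectivity a tournament needs if certain arcs may not be used.

\begin{theorem}[\cite{FT}]\label{thm:FT}
Deleting $k$ arcs from a $(k+1)$-strong tournament always leaves a hamiltonian digraph.
\end{theorem}

We are concerned with the corresponding statement for arc-connectivity. A digraph $D$ is {\bf $\mathbf{k}$-arc-strong} if $d^+_D(X)\geq k$ for every non-empty proper subset $X$ of $V(D)$, and $\lambda(D)$ is the largest such $k$. A digraph is {\bf balanced} if $d^+(v)=d^-(v)$ for each vertex $v$, the value $0$ being allowed. Its {\bf components} are those of its underlying undirected graph, and a balanced digraph with just one component is {\bf eulerian}. By Euler's theorem, the supereulerian digraphs are those with a spanning eulerian subdigraph.

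Bang-Jensen, Havet and Yeo \cite{BHY} introduced the least integer $f(k)$ for which every $f(k)$-arc-strong semicomplete digraph remains supereulerian after the deletion of any $k$ arcs. One can delete all arcs leaving a vertex of the complete digraph on $k+1$ vertices, so $f(k)\geq k+1$. They obtained a quadratic upper bound and proposed the following, which they verified for $k\leq 3$.

\begin{conjecture}[\cite{BHY}]\label{conj:BHY}
For each $k\geq 0$ we have $f(k)=k+1$.
\end{conjecture}

The best general bound that we know of is due to Bang-Jensen, D\'epr\'es and Yeo.

\begin{theorem}[\cite{BDY}]\label{thm:BDY}
If $A'$ is a set of $k$ arcs in a semicomplete digraph $D$ with $\lambda(D)\geq\frac{6k+1}{5}$, then $D\setminus A'$ is supereulerian.
\end{theorem}

Since $\lambda(D)$ is an integer and $\frac{6k+1}{5}>k$, Theorem~\ref{thm:BDY} is contained in our main result, which also settles Conjecture~\ref{conj:BHY}.

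\begin{theorem}\label{thm:main}
If $A'$ is a set of $k$ arcs in a semicomplete digraph $D$ with $\lambda(D)\geq k+1$, then $D\setminus A'$ is supereulerian.
\end{theorem}

The framework of our proof comes from \cite{BDY}. As in that paper, we minimize the number of components of a spanning balanced subdigraph, and we use in-branchings to keep each component connected while other arcs are exchanged. The paths in our digraph $R_L$, which is a residual digraph in the sense of flow theory, play the role of the $I^*$-paths of \cite{BDY}. Our final count, in which the arcs entering a set have distinct tails and each tail accounts for a deleted arc, is modelled on the proof of Claim~4 of \cite{BDY}.

There are two new points. First, the sets that we use are defined without reference to the branchings, so the roots can be chosen afterwards, separately for each vertex examined. Second, a smallest such set is already a cut with at most $k$ arcs. As a result we do not need Meyniel's theorem, the existence of an eulerian factor, the universal vertex or the weighted count of non-adjacent pairs, all of which are used in \cite{BDY}.

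We rely only on two elementary facts about a balanced digraph $F$. Summing degrees gives $d^+_F(X)=d^-_F(X)$ for every vertex set $X$. Consequently each component of $F$ is strong, so it has an {\bf in-branching} with any prescribed root, that is, a spanning tree with all arcs directed towards that root.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $V=V(D)$ and $D'=D\setminus A'$, so that $D'$ is strong. Among the spanning balanced subdigraphs of $D'$, which include the one without arcs, choose $F$ with the fewest components. Suppose that $F$ has more than one component. We shall find a non-empty set $X\neq V$ with $d^+_D(X)\leq k$.

An arc of $D'$ is {\bf external} if its ends lie in different components of $F$. Such arcs exist because $D'$ is strong, and none of them belongs to $F$. A {\bf skeleton} is a subdigraph $L$ of $F$ that consists of one in-branching of each component of $F$. Thus every vertex is the tail of at most one arc of $L$, and a root is the tail of none. Let $R_L$ be obtained from $D'$ by deleting the arcs of $L$ and reversing the remaining arcs of $F$, keeping any parallel arcs that arise.

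\2

{\bf Claim 1:} {\em If $L$ is a skeleton, then no directed cycle of $R_L$ contains an external arc.}

\2

{\em Proof of Claim 1:} Suppose that $C$ is such a cycle. For each arc $uv$ of $C$, delete $vu$ from $F$ if $uv$ arose by reversal, and add $uv$ to $F$ otherwise. Either operation raises $d^+-d^-$ by one at $u$ and lowers it by one at $v$, so the resulting spanning subdigraph of $D'$ is balanced. It contains $L$ and an external arc, and therefore has fewer components than $F$, a contradiction.~\smallqed

\2

{\bf Definition (closed set):} A set $Z\subseteq V$ is {\bf closed} if
\begin{description}
\item[(i):] every arc of $D'$ leaving $Z$ belongs to $F$, and
\item[(ii):] the arcs of $F$ entering $Z$ have distinct tails.
\end{description}

The set $V$ is closed. If $Z_1$ and $Z_2$ are closed, then so is $Z_1\cap Z_2$: an arc leaving $Z_1\cap Z_2$ leaves some $Z_i$, and two arcs entering $Z_1\cap Z_2$ from the same tail both enter some $Z_i$. For $y\in V$, let $N_y$ be the set of heads of the external arcs with tail $y$, and let $X_y$ be the intersection of all closed sets containing $N_y$. Then $X_y$ is closed.

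\2

{\bf Claim 2:} {\em Let $y\in V$ and let $L$ be any skeleton. In $R_L$, every vertex of $X_y$ can be reached from $N_y$, but $y$ cannot. In particular, $y\notin X_y$.}

\2

{\em Proof of Claim 2:} Let $Z\supseteq N_y$ be the set of vertices that can be reached from $N_y$ in $R_L$. No arc of $R_L$ leaves $Z$. Hence every arc of $D'$ leaving $Z$ is in $F$, and every arc of $F$ entering $Z$ is in $L$. The arcs of $L$ have distinct tails, so $Z$ is closed and $X_y\subseteq Z$. A path from $x\in N_y$ to $y$ in $R_L$ would form a cycle with the external arc $yx$, so $y\notin Z$ by Claim~1.~\smallqed

\2

Now fix a vertex $y$ with $N_y\neq\emptyset$ for which $|X_y|$ is minimum, and write $X=X_y$. Then $X\neq\emptyset$ and $y\notin X$. Let $Y$ be the vertex set of the component of $F$ containing $y$.

\2

{\bf Claim 3:} {\em $X\cap Y=\emptyset$.}

\2

{\em Proof of Claim 3:} Let $x\in X$. By (i) we have $N_x\subseteq X$, and so $X_x\subseteq X$. This inclusion is strict, as $x\notin X_x$ by Claim~2. The choice of $y$ therefore gives $N_x=\emptyset$. Thus no external arc has its tail in $X$, and in particular $D'$ has no arc from $X\setminus Y$ to $Y$. So every arc of $D'$ leaving $X\setminus Y$ leaves $X$. Also, no arc of $F$ leaves $Y$, so every arc of $F$ entering $X\setminus Y$ enters $X$. Hence $X\setminus Y$ is closed. As it contains $N_y$, it equals $X$.~\smallqed

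\2

Let $T$ be the set of tails of the arcs of $F$ entering $X$. Using (i), the fact that $F$ is balanced, and (ii), we get
\begin{equation}\label{eq:cut}
d^+_{D'}(X)=d^+_F(X)=d^-_F(X)=|T|.
\end{equation}

{\bf Claim 4:} {\em Every $t\in T$ is distinct from $y$ and non-adjacent to $y$ in $D'$.}

\2

{\em Proof of Claim 4:} Let $tx$ be an arc of $F$ with $x\in X$. Claim~3 gives $x\notin Y$, and hence $t\notin Y$. So $t\neq y$, and any arc of $D'$ between $t$ and $y$ is external. Since $t\notin X$ and $N_y\subseteq X$, there is no arc $yt$ in $D'$.

Suppose that $ty$ is an arc of $D'$. Choose a skeleton $L$ in which $t$ is a root. Then $tx$ is not in $L$, so $xty$ is a path in $R_L$. By Claim~2, $x$ can be reached from $N_y$ in $R_L$. Then so can $y$, which Claim~2 forbids.~\smallqed

\2

As $D$ is semicomplete, Claim~4 shows that $A'$ contains an arc between $y$ and $t$ for each $t\in T$. These $|T|$ arcs have both ends outside $X$, so at most $k-|T|$ arcs of $A'$ leave $X$. Together with (\ref{eq:cut}) this yields
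\[
d^+_D(X)\leq |T|+(k-|T|)=k,
\]
contradicting $\lambda(D)\geq k+1$. Hence $F$ is a spanning eulerian subdigraph of $D'$.
\end{proof}

{\bf Remark.} Until its last paragraph, the proof uses nothing about $D'$ except that it is strong. By (\ref{eq:cut}) and Claim~4, a strong digraph $H$ is therefore supereulerian whenever each of its vertices is non-adjacent to fewer than $\lambda(H)$ other vertices. The independence number of such a digraph is at most $\lambda(H)$, so this is a special case of the conjecture of Bang-Jensen and Thomass\'e (see \cite{BM}) that $\lambda(H)\geq\alpha(H)$ forces $H$ to be supereulerian.

\end{document}
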